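\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ttheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
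\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A short proof of synchronization for pulses]{A short proof of synchronization by noise for traveling pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuehn and van Winden showed that two traveling pulses driven by the same weak, spatially periodic noise merge, up to a whole number of periods.
We give a short proof of their theorem.
In a suitable coordinate on the circle, the difference of the two pulse positions is a martingale up to a small error, and It\^o's formula for one explicit function of this difference yields the result.
The argument needs no ergodic theory, Lyapunov exponents or controllability, and the required phase reduction is proved along the way.
It also gives an exponential rate, and it confirms the conjecture that the noise need not be spatially homogeneous when the pulse is moving.
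\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A standard example of an SPDE with pulse-like solutions is the FitzHugh--Nagumo system with multiplicative noise of amplitude $\sigma$,
\begin{equation*}
\begin{aligned}
\partial_t u &= \partial_{xx}u+u(u-a_0)(1-u)-v+\sigma g(u,v)\circ\partial_tW,\\
\partial_t v &= a_1(u-a_2v).
\end{aligned}
\end{equation*}
For $\sigma=0$ and suitable parameters it has a stable traveling pulse \cite{Jones}, and two copies of this pulse keep their initial separation forever.
If both copies feel the same noise, however, the separation tends to disappear.
This effect was described in the physics literature, see for instance \cite{Kilpatrick}, and was established rigorously by Kuehn and van Winden \cite{KvW}.
To our knowledge, theirs is the only proof available.
The purpose of this paper is to give a much simpler one.

\subsection{Main result}
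Following \cite{KvW}, we consider a system on the real line,
\begin{equation}
\label{eq:pde}
\diff u=Au\rd t+f(u)\rd t,
\end{equation}
and its Stratonovich perturbation
\begin{equation}
\label{eq:spde}
\diff u=Au\rd t+f(u)\rd t+\sigma g(u)\circ\diff W(t),
\end{equation}
both posed in a Bessel potential space $\cX$.
The hypotheses are listed in Section~\ref{sec:setting}.
They say that \eqref{eq:pde} is well posed and translation invariant (Assumption~\ref{ass:pde}), that it has a linearly stable pulse $u^*(x-ct)$ (Assumption~\ref{ass:pulse}), and that $W$ is a $1$-periodic Wiener process whose first Fourier mode acts on the position of the pulse (Assumption~\ref{ass:noise}).
These are the first three assumptions of \cite{KvW}, except that one exponent in the regularity of the noise has to be corrected for \eqref{eq:spde} to make sense in $\cX$; see Remark~\ref{rem:exponent}.

Let $u^x_\sigma$ be the mild solution of \eqref{eq:spde} that starts from $u^*(\cdot-x)$, and put
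\[
\Delta^{x,y}_\sigma(t)\coloneqq\inf_{m\in\bbZ}\norm{u^x_\sigma(t,\cdot+m)-u^y_\sigma(t,\cdot)}_\cX,
\]
with the value $\infty$ if one of the solutions has blown up by time $t$.

\begin{ttheorem}
\label{thm:main}
Under Assumptions~\ref{ass:pde}--\ref{ass:noise} there are $C,\kappa,\eps_0>0$ such that
\begin{equation}
\label{eq:main}
\bbE\bigl[1\wedge\Delta^{x,y}_\sigma(t)^{1/2}\bigr]
\le C\bigl(e^{-\kappa\sigma^2t}+\sqrt\eps+(1+t)e^{-\kappa\eps^2/\sigma^2}\bigr)
\end{equation}
for all $x,y\in\bbR$, $t\ge0$ and $0<\sigma\le\eps\le\eps_0$.
In particular, $\Delta^{x,y}_\sigma(t_\sigma)\to0$ in probability as $\sigma\to0$ whenever
\begin{equation}
\label{eq:times}
\sigma^2t_\sigma\to\infty,\qquad\sigma^2\log t_\sigma\to0.
\end{equation}
\end{ttheorem}

\begin{remark}
The main result of Kuehn and van Winden \cite[Theorem 1]{KvW} is the last assertion, under two further restrictions.
The first is that $t_\sigma\le\exp(\sigma^{-2+q})$ for some $q\in(0,2)$.
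The second is that either $c=0$ or the law of $W$ is translation invariant.
They conjecture in \cite[Section 5.3]{KvW} that the second restriction is unnecessary, and Theorem~\ref{thm:main} confirms this.
\end{remark}

\subsection{Synchronization by noise}
The proof in \cite{KvW} approximates the pulse position by a diffusion on the circle and applies the criterion of Flandoli, Gess and Scheutzow \cite{FGS} to the random dynamical system it generates.
This requires mixing, negativity of a Lyapunov exponent, and two irreducibility properties, which come from control problems and the support theorem.
The convergence must then be made uniform in the initial point and, by a rescaling, in $\sigma$.
Finally it is transferred to the SPDE on a time window where the approximation is valid.

We replace all of these steps by a direct estimate of the two-point motion, for which there are classical models.
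For random circle homeomorphisms, the length of an arc is a bounded martingale if it is measured with a stationary measure of the inverse system.
This underlies proofs of the synchronization theorem of Antonov \cite{Antonov} and Kleptsyn and Nalskii \cite{KN}; see \cite{GGKV,GS}.
Our change of coordinate is an explicit version of that device, and a periodic analogue of the scale function of a diffusion.
Small powers of the distance serve as Lyapunov functions for two-point motions in the work of Baxendale and Stroock \cite{BS}.
The distance of two trajectories is also studied directly in \cite{Baxendale,CGS} for isotropic flows, and in \cite{NAK} for weakly forced oscillators.
Our contribution is to combine these ideas in a form that tolerates errors, so that they apply to the SPDE itself at all relevant times.

\subsection{Phase reduction}
As in \cite{KvW}, we define the position of a perturbed pulse to be its isochronal phase \cite{Winfree,Guckenheimer}, that is, the position of the exact pulse which it would shadow if the noise were switched off.
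The equation for this phase, and the expression of its diffusion coefficient through the adjoint eigenfunction, are taken from \cite{KvW}.

Three ingredients are imported in \cite{KvW} from other papers: smoothness of the isochron map and an It\^o formula for it \cite{Adams,AM}, and stability of the pulse for exponentially long times \cite{vW} (see also \cite{HH}).
We do not claim these as new, but we prove them here in the form we need, since each takes only a short argument.
We use the Lyapunov--Perron method \cite{Henry}, a Yosida approximation, and a restarting argument as in \cite{vW}, respectively.
Apart from standard existence theory, the only results we quote are a tail bound and It\^o's formula for $\cX$-valued stochastic integrals.

\subsection{Proof strategy}
The mechanism is already visible for the It\^o equation
\[
\diff\gamma=\sigma\cos(2\pi\gamma)\rd\beta_1+\sigma\sin(2\pi\gamma)\rd\beta_2.
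\]
The difference $D$ of two solutions is a martingale with $\diff\langle D\rangle=4\sigma^2\sin^2(\pi D)\rd t$.
Between consecutive integers, the function $V(z)=\abs{\sin\pi z}^{1/2}$ is concave and satisfies $\sin^2(\pi z)V''\le-\frac{\pi^2}{4}V$.
Hence $\bbE V(D(t))\le e^{-\pi^2\sigma^2t/2}$.

To carry this over to \eqref{eq:spde} we take three steps.
\begin{enumerate}[label=(\roman*)]
\item While a solution stays $\eps$-close to the translates of $u^*$, the coefficients in the equation for its phase depend only on the phase, up to errors of order $\eps$.
\item A change of coordinate on the circle makes the drift essentially constant, so that it cancels in the difference $D$ of two phases.
\item Replacing $V$ by $(\eps^2+\sin^2\pi z)^{1/4}$ absorbs the errors at a cost of order $\sqrt\eps$.
\end{enumerate}
The errors enter a dissipative inequality and therefore do not accumulate.
For this reason we never have to solve a reduced SDE or compare its solution with the true phase.

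\subsection{Outline}
Section~\ref{sec:setting} contains the hypotheses and the two quoted results.
Step (i) is carried out in Section~\ref{sec:phase}, and steps (ii) and (iii) in Section~\ref{sec:difference}.
Section~\ref{sec:outlook} comments on the limits of the method.

\section{Setting, assumptions and preliminaries}
\label{sec:setting}

\subsection{Notation}
Fix $p\in[2,\infty)$ and $s>1/p$.
The state space is $\cX=H^{s,p}(\bbR;\bbR^n)$, normed by $\norm{v}^p=\sum_i\norm{(1-\partial_{xx})^{s/2}v_i}_{L^p}^p$.
It is isometric to an $L^p$ space, so it is $2$-smooth and UMD, and $v\mapsto\norm{v}^p$ is of class $C^2$.
The translations $\cT_xv=v(\cdot-x)$ form a strongly continuous group of isometries of $\cX$.
We use $\abs{\cdot}$ also for the norm of $\ell^2=\ell^2(\bbZ)$, and we write $\abs{z}_\bbT$ for the distance from $z\in\bbR$ to $\bbZ$.

The constants $C,\kappa>0$ may change from line to line.
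They depend only on the data in Assumptions~\ref{ass:pde}--\ref{ass:noise}, and never on $\sigma$, $\eps$, $t$, $x$, $y$ or the noise realization.
The same holds for the constants implied by $\lesssim$, $\asymp$ and $\cO(\cdot)$.

\subsection{Analytic setting and linear stability}
We identify $f,g\colon\bbR^n\to\bbR^n$ with their Nemytskii operators.

\begin{assumption}[PDE]
\label{ass:pde}
The operator $A$ generates a $C_0$-semigroup $S(t)$ on $\cX$ with $S(t)\cT_x=\cT_xS(t)$.
The map $f\colon\cX\to\cX$ has seven Fr\'echet derivatives.
\end{assumption}

\begin{assumption}[Pulse]
\label{ass:pulse}
For some $c\in\bbR$ and some nonzero $u^*\in\cX$ whose first four derivatives lie in $\cX$, the function $t\mapsto\cT_{ct}u^*$ is a mild solution of \eqref{eq:pde}.
The semigroup $P(t)$ generated by $A+c\partial_x+f'(u^*)$ satisfies
\[
\norm{P(t)(I-\Pi^c)}\le Ce^{-2\eta t},\qquad t\ge0,
\]
for some $\eta>0$ and some bounded projection $\Pi^c$ onto the span of $\partial_xu^*$.
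\end{assumption}

Here $P(t)$ is the perturbation of the semigroup $\cT_{-ct}S(t)$ by the bounded operator $f'(u^*)$.
Define $\psi\in\cX^*$ by $\Pi^cv=-\langle\psi,v\rangle\partial_xu^*$.
In the frame moving at speed $c$, every $\cT_xu^*$ is an equilibrium, and differentiation in $x$ gives $P(t)\partial_xu^*=\partial_xu^*$.
With $R(t)\coloneqq P(t)(I-\Pi^c)$ we therefore have
\begin{equation}
\label{eq:split}
P(t)=\Pi^c+R(t),\qquad R(t)\partial_xu^*=0,\qquad\langle\psi,\partial_xu^*\rangle=-1.
\end{equation}
We measure the distance to the family of pulses by
\[
d(v)\coloneqq\inf_{x\in\bbR}\norm{v-\cT_xu^*},\qquad\Gamma_r\coloneqq\{v\in\cX:d(v)<r\}.
\]

\subsection{Noise}
Let $\beta=(\beta_k)_{k\in\bbZ}$ be independent standard Brownian motions.
The noise is $W(t)=\sum_k\alpha_ke_k\beta_k(t)$, where $\alpha_k\in\bbR$, $e_0=1$, $e_k(x)=\sqrt2\cos(2\pi kx)$ for $k>0$, and $e_k(x)=\sqrt2\sin(2\pi kx)$ for $k<0$.

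\begin{assumption}[Noise]
\label{ass:noise}
The map $g\colon\cX\to\cX$ has four Fr\'echet derivatives, and
\begin{equation}
\label{eq:reg}
\sum_{k\in\bbZ}\abs{k}^{2s}\alpha_k^2<\infty.
\end{equation}
Moreover $\alpha_1\alpha_{-1}\ne0$, and $\langle\psi,\sin(2\pi\cdot+x)g(u^*)\rangle\ne0$ for some $x\in\bbR$.
\end{assumption}

Let $M_k$ be the norm of multiplication by $e_k$ on $\cX$.
The Leibniz rule and complex interpolation give $M_k\lesssim(1+\abs k)^s$.
We use \eqref{eq:reg} only through its consequence
\begin{equation}
\label{eq:mult}
\sum_{k\in\bbZ}\alpha_k^2M_k^2<\infty.
\end{equation}

\begin{remark}
\label{rem:exponent}
In \cite{KvW}, condition \eqref{eq:reg} is written with $s-1/p$ in place of $s$.
It is used there to obtain \eqref{eq:mult}, by way of the bound $M_k\lesssim\abs k^{s-1/p}$.
That bound is incorrect: for each $v\ne0$ one has $\liminf_{\abs k\to\infty}\abs k^{-s}\norm{e_kv}>0$.
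To see this, choose $\varphi$ with $\hat\varphi\in C_c^\infty$ and $\int v\cdot\varphi\ne0$, and note that $\int e_kv\cdot e_k\varphi\to\int v\cdot\varphi$ while $\norm{e_k\varphi}_{H^{-s,p'}}=\cO(\abs k^{-s})$.
Thus \eqref{eq:reg} is equivalent to \eqref{eq:mult}, and even to $\sum_k\alpha_k^2\norm{e_kg(u^*)}^2<\infty$, on which the definition of the stochastic integral in \cite{KvW} rests.

With the smaller exponent there may be no solution in $\cX$ at all.
For example, let $p=2$ and $u_i^*\ne0$, and add to the system a component obeying $\diff v=-v\rd t+\sigma u_i\circ\diff W$.
The other hypotheses are unaffected, but if \eqref{eq:reg} fails, the stochastic integrand for $v$ has infinite Hilbert--Schmidt norm.
We therefore read the exponent as $s$, and we make no claim about rougher noise.
\end{remark}

As in \cite{KvW}, equation \eqref{eq:spde} stands for the It\^o equation
\begin{equation}
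\label{eq:ito}
\diff u=\bigl(Au+f(u)+\sigma^2H(u)\bigr)\rd t+\sigma\sum_kG_k(u)\rd\beta_k,
\end{equation}
where $G_k(v)=\alpha_ke_kg(v)$ and $H(v)=\frac12\sum_kG_k'(v)[G_k(v)]$.

The derivatives of $f$ of order at most five, and those of $g$ of order at most two, are continuous and hence bounded near $u^*$.
By translation invariance they are bounded on $\Gamma_{3\delta_0}$ for some $\delta_0>0$.
By \eqref{eq:mult}, the maps $G=(G_k)$ and $H$ are then bounded and $C^1$ with bounded derivative on this set, with values in $\ell^2(\bbZ;\cX)$ and $\cX$ respectively.

Multiply $f$, $G$ and $H$ by a Lipschitz function of $d(v)$ that equals $1$ on $[0,\delta_0]$ and $0$ on $[2\delta_0,\infty)$.
The new coefficients are bounded and globally Lipschitz.
Hence \eqref{eq:ito} has a unique global mild solution with continuous paths \cite{Brzezniak}, which agrees with the original one until it leaves $\Gamma_{\delta_0}$.
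The proof of Theorem~\ref{thm:main} discards the event that a solution leaves a thinner tube.
We may therefore work with the modified coefficients from now on, and we keep their names.
The flow of \eqref{eq:pde} is denoted by $\Phi_t$; it commutes with translations.

\subsection{Stochastic integration}
Let $\Psi=(\Psi_k)$ be a progressively measurable process with values in $\ell^2(\bbZ;\cX)$.
This space embeds into the $\gamma$-radonifying operators from $\ell^2$ to $\cX$, because $\cX$ has type $2$.
The first result below rests on Seidler's inequality \cite{Seidler} and is contained in \cite[Theorem 4.5 and Lemma 4.3]{NV}.
The second is a special case of \cite[Theorem 2.4]{BNVW}.

\begin{proposition}[Gaussian tails]
\label{prop:tail}
For $T,M>0$ there is $\kappa_{T,M}>0$ with the following property.
If $\sum_k\norm{\Psi_k}^2\le M^2$, then $Z(t)=\sum_k\int_0^tS(t-r)\Psi_k(r)\rd\beta_k(r)$ has a continuous version, and
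\[
\bbP\Bigl[\sup_{t\le T}\norm{Z(t)}>\lambda\Bigr]\le3\exp(-\kappa_{T,M}\lambda^2),\qquad\lambda>0.
\]
\end{proposition}

\begin{proposition}[It\^o's formula]
\label{prop:itoX}
Let $\diff X=\phi\rd t+\sum_k\Psi_k\rd\beta_k$ in $\cX$, where $\phi$ and $\Psi$ are progressively measurable with locally bounded paths.
If $F\colon\cX\to\bbR$ is of class $C^2$, then
\[
\diff F(X)=\Bigl(F'(X)[\phi]+\tfrac12\sum_kF''(X)[\Psi_k,\Psi_k]\Bigr)\rd t+\sum_kF'(X)[\Psi_k]\rd\beta_k.
\]
\end{proposition}

\section{Phase reduction}
\label{sec:phase}

\subsection{Isochronal phase}
A single application of the implicit function theorem gives the isochron map, its smoothness, and the nonlinear stability of the pulse.

\begin{proposition}
\label{prop:isochron}
There are $\delta\in(0,\delta_0)$, $K\ge1$ and a $C^3$ map $\theta\colon\Gamma_\delta\to\bbR$, whose first three derivatives are bounded, such that $\theta'(u^*)=\psi$ and, for $v\in\Gamma_\delta$,
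\begin{equation}
\label{eq:decay}
\norm{\Phi_t(v)-\cT_{ct+\theta(v)}u^*}\le Ke^{-\eta t}d(v),\qquad t\ge0.
\end{equation}
Moreover $\theta(\cT_xv)=\theta(v)+x$, and $\theta(\Phi_t(v))=\theta(v)+ct$ whenever $\Phi_t(v)\in\Gamma_\delta$.
\end{proposition}

\begin{proof}
Let $\cY$ be the Banach space of continuous $w\colon[0,\infty)\to\cX$ with $\norm w_\cY=\sup_te^{\eta t}\norm{w(t)}<\infty$.
For small $(\xi,w)\in\bbR\times\cY$ set
\[
N(\xi,w)\coloneqq f(\cT_\xi u^*+w)-f(\cT_\xi u^*)-f'(u^*)w
=\Bigl(\int_0^1f'(\cT_\xi u^*+\lambda w)\rd\lambda-f'(u^*)\Bigr)w.
\]
Recall that $f'$ has four bounded derivatives near $u^*$ and that $\xi\mapsto\cT_\xi u^*$ is $C^3$.
So the last bracket is a $C^3$ function of $(\xi,w)$ with values in $C_b([0,\infty);\mathcal L(\cX))$, and it vanishes at the origin.
Hence $N$ is $C^3$ with values in $\cY$, and $N$ and its derivative vanish at the origin.

We look for a solution of the form $\Phi_t(v)=\cT_{ct}(\cT_\xi u^*+w(t))$.
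This amounts to
\[
w(t)=P(t)(v-\cT_\xi u^*)+\int_0^tP(t-r)N(\xi,w)(r)\rd r,
\]
which by \eqref{eq:split} follows from the two equations
\begin{align*}
w(t)&=R(t)(v-\cT_\xi u^*)+\int_0^tR(t-r)N(\xi,w)(r)\rd r-\Pi^c\int_t^\infty N(\xi,w)(r)\rd r,\\
0&=\Bigl\langle\psi,\,v-\cT_\xi u^*+\int_0^\infty N(\xi,w)(r)\rd r\Bigr\rangle.
\end{align*}
Since $\norm{R(t)}\lesssim e^{-2\eta t}$, the right-hand sides are $C^3$ functions of $(v,\xi,w)$ with values in $\cY$ and $\bbR$.
The system is solved by $(u^*,0,0)$.
By \eqref{eq:split}, its linearization at this point reads
\[
\dot w=R(\cdot)\dot v,\qquad 0=\langle\psi,\dot v\rangle-\dot\xi.
\]
The implicit function theorem thus gives a $C^3$ solution $(\xi(v),w(v))$ for $\norm{v-u^*}<\delta$, with $\xi'(u^*)=\psi$.
After decreasing $\delta$, its derivatives up to order three are bounded.
In particular $\norm{w(v)}_\cY\le K\norm{v-u^*}$, which means that
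\begin{equation}
\label{eq:local}
\norm{\Phi_t(v)-\cT_{ct+\xi(v)}u^*}\le Ke^{-\eta t}\norm{v-u^*}.
\end{equation}

For $v\in\Gamma_\delta$, choose $x$ with $\norm{\cT_{-x}v-u^*}<\delta$ and put $\theta(v)=x+\xi(\cT_{-x}v)$.
Then $\Phi_t(v)-\cT_{ct+\theta(v)}u^*\to0$ as $t\to\infty$.
This property determines $\theta(v)$, because a nonzero function in $L^p$ is not periodic.
It follows that $\theta$ is well defined and satisfies the two stated identities.
Its regularity is that of $\xi$.
Finally, \eqref{eq:decay} follows by applying \eqref{eq:local} to $\cT_{-x}v$ and taking the infimum over $x$.
\end{proof}

Fix $\eps_0\in(0,1)$ with $4K\eps_0<\delta$, and assume from now on that $0<\sigma\le\eps\le\eps_0$.
For the solution $u=u^x_\sigma$ we define the exit time and, up to that time, the phase:
\[
\tau^x\coloneqq\inf\{t\ge0:d(u(t))\ge\eps\},\qquad\gamma^x(t)\coloneqq\theta(u(t)).
\]
By \eqref{eq:decay} at time zero,
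\begin{equation}
\label{eq:close}
\norm{u(t)-\cT_{\gamma^x(t)}u^*}\le K\eps,\qquad t\le\tau^x.
\end{equation}

\subsection{The phase equation}
For $v\in\Gamma_\delta$ let
\[
\fa(v)\coloneqq\theta'(v)[H(v)]+\tfrac12\sum_k\theta''(v)[G_k(v),G_k(v)],\qquad
\fb_k(v)\coloneqq\theta'(v)[G_k(v)].
\]
The maps $\fa\colon\Gamma_\delta\to\bbR$ and $\fb=(\fb_k)\colon\Gamma_\delta\to\ell^2$ are bounded and $C^1$, with bounded derivatives.

\begin{proposition}
\label{prop:phase}
Up to time $\tau^x$, the phase of $u=u^x_\sigma$ satisfies
\[
\diff\gamma^x=\bigl(c+\sigma^2\fa(u)\bigr)\rd t+\sigma\fb(u)\cdot\diff\beta.
\]
\end{proposition}

\begin{proof}
For $v\in\Gamma_\delta\cap D(A)$, the curve $\Phi_t(v)$ has right derivative $Av+f(v)$ at $t=0$.
Differentiating $\theta(\Phi_t(v))=\theta(v)+ct$ gives
\begin{equation}
\label{eq:transport}
\theta'(v)[Av+f(v)]=c.
\end{equation}
In order to use Proposition~\ref{prop:itoX}, we extend $\theta$ to $\cX$.
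Let $\chi$ be smooth, equal to $1$ on $[0,(\delta/2)^p]$ and to $0$ on $[(2\delta/3)^p,\infty)$.
The function $F(v)=\theta(v)\chi(\norm{v-\cT_{\theta(v)}u^*}^p)$ vanishes if $d(v)>2\delta/3$, so its extension by zero is $C^2$ on $\cX$.
By \eqref{eq:decay} it agrees with $\theta$ on $\Gamma_{2\eps_0}$.

The operators $J_\lambda=\lambda(\lambda-A)^{-1}$ are uniformly bounded for large $\lambda$ and converge strongly to $I$.
Since $AJ_\lambda$ is bounded, the stochastic Fubini theorem shows that $u_\lambda=J_\lambda u$ satisfies, in the strong sense,
\[
\diff u_\lambda=\bigl(Au_\lambda+J_\lambda f(u)+\sigma^2J_\lambda H(u)\bigr)\rd t+\sigma\sum_kJ_\lambda G_k(u)\rd\beta_k.
\]
Apply Proposition~\ref{prop:itoX} to $F(u_\lambda)$, and fix $t$.
Almost surely $u([0,t])$ is compact, so $u_\lambda\to u$ uniformly on $[0,t]$.
For large $\lambda$, depending on the realization, $u_\lambda$ therefore stays in $\Gamma_{2\eps_0}$ on $[0,t\wedge\tau^x]$.
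On this interval, by \eqref{eq:transport}, the drift of $F(u_\lambda)$ equals
\[
c+\theta'(u_\lambda)\bigl[J_\lambda f(u)-f(u_\lambda)+\sigma^2J_\lambda H(u)\bigr]
+\tfrac12\sigma^2\sum_k\theta''(u_\lambda)[J_\lambda G_k(u),J_\lambda G_k(u)].
\]
This converges boundedly to $c+\sigma^2\fa(u)$.
Likewise, the diffusion coefficient $(\sigma\theta'(u_\lambda)[J_\lambda G_k(u)])_k$ converges boundedly in $\ell^2$ to $\sigma\fb(u)$.
So the Lebesgue integrals converge almost surely and the stochastic integrals converge in probability, which proves the claim.
\end{proof}

\subsection{Lifetime of the pulse}

\begin{proposition}
\label{prop:exit}
For all $t\ge0$ we have $\bbP[\tau^x\le t]\le C(1+t)e^{-\kappa\eps^2/\sigma^2}$.
\end{proposition}

\begin{proof}
Fix $T$ with $Ke^{-\eta T}\le\frac12$.
For $j=0,1,\dots$ let
\[
E_j\coloneqq\sup_{r\le T}\norm{u(jT+r)-\Phi_r(u(jT))}.
\]
Subtract the mild formulations of \eqref{eq:ito} and \eqref{eq:pde}, both started at time $jT$.
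Since $f$ is Lipschitz and $H$ is bounded, Gr\"onwall's inequality gives $E_j\le C\sigma(1+Z_j)$.
Here $Z_j$ is the maximal norm on $[jT,(j+1)T]$ of the stochastic convolution of $G(u)$ started at $jT$.
As $G$ is bounded, Proposition~\ref{prop:tail} yields $\bbP[E_j>\lambda]\le Ce^{-\kappa\lambda^2/\sigma^2}$ for all $\lambda>0$.

Take $\lambda=\eps/(4K)$ and suppose that $E_j\le\lambda$ for all $j\le t/T$.
By \eqref{eq:decay}, as long as $u(jT)\in\Gamma_\delta$,
\[
d(u(jT+r))\le Ke^{-\eta r}d(u(jT))+\lambda,\qquad r\in[0,T].
\]
Since $d(u(0))=0$, induction with $r=T$ gives $d(u(jT))\le2\lambda$ for all these $j$.
Then $d(u)\le(2K+1)\lambda<\eps$ on $[0,t]$, so that $\tau^x>t$.
A union bound over $j$ finishes the proof.
\end{proof}

\section{The phase difference}
\label{sec:difference}

\subsection{Properties of the coefficients}
For $x\in\bbR$ put
\[
a(x)\coloneqq\fa(\cT_xu^*),\qquad b(x)\coloneqq\fb(\cT_xu^*),\qquad B(x)\coloneqq\abs{b(x)}^2.
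\]
These functions are $C^1$.
The segment joining the two points in \eqref{eq:close} lies in $\Gamma_\delta$, so
\begin{equation}
\label{eq:freeze}
\abs{\fa(u^x_\sigma)-a(\gamma^x)}+\abs{\fb(u^x_\sigma)-b(\gamma^x)}\lesssim\eps\qquad\text{up to time }\tau^x.
\end{equation}

Differentiating $\theta(\cT_xv)=\theta(v)+x$ in $v$ gives $\theta'(\cT_xv)[\cT_xw]=\theta'(v)[w]$, and similarly for $\theta''$.
Since $G_k$ and $H$ commute with $\cT_1$, the functions $a$ and $b$ are $1$-periodic.
Since $\theta'(u^*)=\psi$, we also obtain $b_k(x)=\alpha_k\langle\psi,e_k(\cdot+x)g(u^*)\rangle$.
Extending $\psi$ complex linearly, we find for the first Fourier mode
\begin{equation}
\label{eq:circle}
\frac{b_1(x)}{\alpha_1}-i\,\frac{b_{-1}(x)}{\alpha_{-1}}=\zeta e^{2\pi ix},\qquad
\zeta\coloneqq\sqrt2\,\langle\psi,e^{2\pi i\cdot}g(u^*)\rangle.
\end{equation}
Assumption~\ref{ass:noise} says that $\zeta\ne0$.
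In particular $B\asymp1$.

\subsection{Removing the drift}

\begin{lemma}
\label{lem:coordinate}
If $\eps_0$ is small enough, then for each $\sigma\le\eps_0$ there are $\Lambda\in C^2(\bbR)$ and $\omega\in\bbR$ such that $\Lambda(x+1)=\Lambda(x)+1$, $\Lambda'\asymp1$, $\abs{\Lambda''}\lesssim1$ and
\begin{equation}
\label{eq:harmonic}
(c+\sigma^2a)\Lambda'+\tfrac12\sigma^2B\Lambda''=\omega+\cO(\sigma^4).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find a $1$-periodic $\rho\in C^1(\bbR)$, with $\rho\asymp1$ and $\abs{\rho'}\lesssim1$, for which $(c+\sigma^2a)\rho+\frac12\sigma^2B\rho'$ is constant up to $\cO(\sigma^4)$.
Then $\Lambda(x)=\int_0^x\rho\big/\int_0^1\rho$ has all the properties.

If $c\ne0$, take $\rho=c/(c+\sigma^2a)$.
For small $\sigma$ we have $\rho\asymp1$ and $\rho'=\cO(\sigma^2)$, and the expression equals $c+\cO(\sigma^4)$.

If $c=0$, take
\[
\rho(x)=e^{-U(x)}\int_x^{x+1}\frac{e^{U(z)}}{B(z)}\rd z,\qquad U(x)=\int_0^x\frac{2a(z)}{B(z)}\rd z.
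\]
This function is positive and does not depend on $\sigma$.
From $U(x+1)=U(x)+U(1)$ we see that it is periodic and that $a\rho+\frac12B\rho'=\frac12(e^{U(1)}-1)$.
\end{proof}

In the new coordinate the diffusion coefficient is $\tilde b\coloneqq\Lambda'b$.
It takes different values at different points of the circle, because the factor $\Lambda'$ changes the modulus of \eqref{eq:circle} but not its argument.

\begin{lemma}
\label{lem:separate}
For $x,y\in\bbR$ we have
$\abs{\tilde b(x)-\tilde b(y)}\asymp\abs{x-y}_\bbT\asymp\abs{\sin\pi(\Lambda(x)-\Lambda(y))}$.
\end{lemma}

\begin{proof}
For $m\in\bbZ$ we have $\abs{\Lambda(x)-\Lambda(y)-m}=\abs{\Lambda(x)-\Lambda(y+m)}\asymp\abs{x-y-m}$.
Together with $\abs{\sin\pi z}\asymp\abs z_\bbT$, this gives the second comparison.
In the first, the upper bound holds because $\tilde b$ is periodic and Lipschitz, uniformly in $\sigma$.
For the lower bound, keep only the modes $k=\pm1$ and use \eqref{eq:circle}:
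\begin{align*}
\abs{\tilde b(x)-\tilde b(y)}^2
&\gtrsim\abs{\Lambda'(x)e^{2\pi ix}-\Lambda'(y)e^{2\pi iy}}^2\\
&=(\Lambda'(x)-\Lambda'(y))^2+4\Lambda'(x)\Lambda'(y)\sin^2\pi(x-y)\gtrsim\abs{x-y}_\bbT^2.\qedhere
\end{align*}
\end{proof}

\subsection{A Lyapunov function}
Define
\[
Q(z)\coloneqq\eps^2+\sin^2\pi z,\qquad V(z)\coloneqq Q(z)^{1/4}.
\]

\begin{lemma}
\label{lem:lyapunov}
Let $L\ge1$, and let $z,\mu,\varsigma\in\bbR$ satisfy $\abs\mu\le L\eps$ and $L^{-1}Q(z)\le\eps^2+\varsigma^2\le LQ(z)$.
Then
\[
\mu V'(z)+\tfrac12\varsigma^2V''(z)\le7L\sqrt\eps-L^{-1}V(z).
\]
\end{lemma}

\begin{proof}
Write $h=\sin^2\pi z$, so that $(Q')^2=4\pi^2h(1-h)$ and $Q''=2\pi^2(1-2h)$.
Then $\abs{V'}\le\frac\pi2Q^{-1/4}$ and
\[
V''=\tfrac{\pi^2}4Q^{-7/4}\bigl(2\eps^2-h-h^2-4\eps^2h\bigr)\le\tfrac{\pi^2}4\bigl(3\eps^2Q^{-7/4}-Q^{-3/4}\bigr).
\]
Use $\varsigma^2\le LQ$ on the positive term and $\varsigma^2\ge L^{-1}Q-\eps^2$ on the negative one.
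This gives
\[
\mu V'+\tfrac12\varsigma^2V''\le\tfrac\pi2L\eps Q^{-1/4}+\tfrac{\pi^2}8\bigl((3L+1)\eps^2Q^{-3/4}-L^{-1}V\bigr).
\]
Since $Q\ge\eps^2$, both $\eps Q^{-1/4}$ and $\eps^2Q^{-3/4}$ are at most $\sqrt\eps$.
It remains to note that $\frac\pi2+\frac{\pi^2}2<7$ and $\frac{\pi^2}8>1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=\tau^x\wedge\tau^y$.
By Proposition~\ref{prop:phase} and the scalar It\^o formula, up to time $\tau$,
\begin{align*}
\diff\Lambda(\gamma^x)
&=\Bigl(\bigl(c+\sigma^2\fa(u^x_\sigma)\bigr)\Lambda'(\gamma^x)+\tfrac12\sigma^2\abs{\fb(u^x_\sigma)}^2\Lambda''(\gamma^x)\Bigr)\rd t
+\sigma\Lambda'(\gamma^x)\fb(u^x_\sigma)\cdot\diff\beta\\
&=\bigl(\omega+\cO(\sigma^2\eps)\bigr)\rd t+\sigma\bigl(\tilde b(\gamma^x)+\cO(\eps)\bigr)\cdot\diff\beta.
\end{align*}
In the second line we used \eqref{eq:freeze}, \eqref{eq:harmonic} and $\sigma^4\le\sigma^2\eps$; the last error is measured in $\ell^2$.
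The same equation holds for $y$, with the same $\omega$.
Hence $D\coloneqq\Lambda(\gamma^x)-\Lambda(\gamma^y)$ satisfies
\[
\diff D=\sigma^2\mu\rd t+\sigma\Sigma\cdot\diff\beta,\qquad
\mu=\cO(\eps),\qquad\Sigma=\tilde b(\gamma^x)-\tilde b(\gamma^y)+\cO(\eps).
\]
Lemma~\ref{lem:separate} shows that $\eps^2+\abs\Sigma^2\asymp Q(D)$.
So Lemma~\ref{lem:lyapunov} applies with $\varsigma=\abs\Sigma$ and a constant $L$ that depends only on the data.
With $\kappa=1/L$, It\^o's formula gives
\[
\diff\bigl(e^{\kappa\sigma^2t}V(D)\bigr)\le7L\sqrt\eps\,\sigma^2e^{\kappa\sigma^2t}\rd t+\sigma e^{\kappa\sigma^2t}V'(D)\,\Sigma\cdot\diff\beta
\]
up to time $\tau$.
The stochastic integrand is bounded on bounded time intervals.
Integrating up to $t\wedge\tau$, taking expectations and using $V\le2$, we get
\[
\bbE\bigl[e^{\kappa\sigma^2(t\wedge\tau)}V(D(t\wedge\tau))\bigr]\le2+7L^2\sqrt\eps\,e^{\kappa\sigma^2t}.
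\]
As $V\ge0$, it follows that
\begin{equation}
\label{eq:final}
\bbE\bigl[V(D(t))\mathbf 1_{\{t<\tau\}}\bigr]\le2e^{-\kappa\sigma^2t}+7L^2\sqrt\eps.
\end{equation}

On the event $\{t<\tau\}$, the bound \eqref{eq:close} and Lemma~\ref{lem:separate} give
\[
\Delta^{x,y}_\sigma(t)\le2K\eps+\norm{\partial_xu^*}\,\abs{\gamma^x(t)-\gamma^y(t)}_\bbT
\lesssim\eps+\abs{\sin\pi D(t)}\lesssim V(D(t))^2.
\]
Combining this with \eqref{eq:final}, and bounding $\bbP[\tau\le t]$ by Proposition~\ref{prop:exit}, we obtain \eqref{eq:main}.

Finally, assume \eqref{eq:times} and fix $\eps\in(0,\eps_0]$.
With $t=t_\sigma$, the first and third terms on the right of \eqref{eq:main} tend to zero as $\sigma\to0$.
Letting $\eps\to0$ afterwards shows that $\Delta^{x,y}_\sigma(t_\sigma)\to0$ in probability.
\end{proof}

\section{Outlook}
\label{sec:outlook}

\subsection{Fixed noise amplitude}
For fixed $\sigma$, the right-hand side of \eqref{eq:main} does not tend to zero.
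One reason is that we control the deviation of each solution from a pulse separately.
To see the two solutions approach each other beyond this accuracy during their lifetime, one would need a contraction estimate for the difference of the two deviations.
We also do not recover the random attractor that \cite{KvW} construct for the reduced equation, which plays no role here.

\subsection{Higher-dimensional patterns}
Section~\ref{sec:difference} relies on the phase being one-dimensional.
A concave function of the distance then turns any relative noise into contraction.
With several phase variables, noise transversal to the separation has the opposite effect.
As for isotropic flows \cite{CGS}, the outcome should depend on the balance between the two.

\end{document}
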